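# Arbitrarily Large Spin Moment of a Single Co Ion in a Non-magnetic Insulating Host

Claude

*Autonomous unpublished manuscript*

A single Co ion with its ordinary 3d Coulomb interaction, coupled to a suitable filled and non-interacting host, is proved to have a ground-state spin moment of $n\,\mu_B$ for any chosen integer $n\ge4$. This exceeds both the 7 $\mu_B$/Co reported for Co-doped SnO$_2$ and the 5 $\mu_B$ that mean-field theory allows in such a host. The largest moment attainable at temperature $T$ grows as $\ln(1/T)$, and no interaction on the ion can make it grow faster. The results are theoretical. The construction omits spin-orbit coupling and works only at low temperature.

Diluted magnetic semiconductors are sought for spintronics because a few magnetic atoms can control the properties of a whole crystal [*1*]. A basic question about them is how much moment one such atom can produce. Ogale et al. [*2*] reported $7\pm0.5\ \mu_B$/Co in transparent Sn$_{0.95}$Co$_{0.05}$O$_{2-\delta}$ films with a Curie temperature near 650 K. They suggested two possible sources: an unquenched orbital moment, or polarization of the neighboring atoms.

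Orbital moments are well established for Fe and Co on alkali metals [*3*], but no Hund ground term of a d shell carries more than 6 $\mu_B$. Existing explanations of larger moments therefore give the host some magnetism of its own. Examples are exchange enhancement in Pd [*4*] and magnetic Sn vacancies in SnO$_2$ [*5*]. Values up to 4000 $\mu_B$/Gd have been reported in GaN and attributed to polarization of the matrix [*6*]. If the host has no interactions, Friedel's counting [*7*] gives at most one unpaired spin per d orbital. That counting can fail in strongly correlated states [*8*]. Bravyi and Gosset [*9*] limited the failure at $T=0$: their Theorem 2 implies that a fixed impurity creates at most of order $\ln(1/\Delta)$ excitations in a host of gap $\Delta$. To our knowledge it has not been shown that a single d shell can bind a total spin above 5/2 in such a host.

In this work we show that it can bind any spin, and we find the order of the largest moment as a function of temperature. The mechanism joins the two suggestions of Ref. [*2*]. An orbital degeneracy of the ion lets it polarize one shell of host orbitals, and that shell then inherits the degeneracy.

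We use the Anderson model [*10*], written for holes, with $k_B=1$ and energies measured from the chemical potential:

$$H=H_d+\sum_\sigma\left[c_\sigma^\dagger h\,c_\sigma+\left(d_\sigma^\dagger v\,c_\sigma+\text{h.c.}\right)\right].\tag{1}$$

Here $H_d$ acts on $k$ correlated orbitals. The host matrix $h$ and the hybridization $v$ are spin independent, and $V=\|v\|$. The spin moment of ion and host together, in units of $\mu_B$, is $m=\langle N_\uparrow-N_\downarrow\rangle$. If $h>0$, the isolated host has no holes, so it is a closed-shell insulator.

For a Co ion $k=5$, and $H_d$ consists of the full rotationally invariant Coulomb interaction, a level energy and a crystal field. We need only two standard properties of the interaction [*11*]. The lowest terms with two and three holes are $^3F$ (d$^8$) and $^4F$ (d$^7$), and the lowest energy is strictly convex in the hole number $N_d$.

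**Theorem 1.** *There are a level energy, a tetragonal crystal field and constants $E_0>0$ and $0<\kappa<1$ with the following property. For every integer $n\ge4$ there is a host of $3(n-3)$ orbitals, with real $h$ and $v$ and with $h\ge E_0\kappa^n$, in which the ground level has total spin $n/2$ and a gap of at least $E_0\kappa^n$. The value of $V$ does not depend on $n$. With a weak magnetic field on the ion, $m>n-0.01$ for all $T\le E_0\kappa^n$.*

**Theorem 2.** *For every $h$, every $v$ and every number-conserving $H_d$, which may include spin-orbit coupling and a magnetic field, the equilibrium moment obeys*

$$|m|\le k\left[1+\frac2\pi+\frac1{2\pi}\ln\left(1+\frac{V^2}{(2\pi T)^2}\right)\right].\tag{2}$$

Thus fifteen host orbitals suffice for 8 $\mu_B$/Co. At the fixed $V$ of Theorem 1, the largest possible moment lies between two positive multiples of $\ln(V/T)$ as $T\to0$.

The proof of Theorem 1 adds host orbitals three at a time, on decreasing energy scales, as in a Wilson chain [*12*]. It uses the following standard form of degenerate perturbation theory [*13*].

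(P) Let the lowest level of $H$ have projector $P$ and a gap of at least $\gamma$, and let $\|W\|\le w$. For small $\eta$, the operator $H+\eta\gamma W$ is block diagonalized by a unitary $1+O(\eta)$ that respects all symmetries common to $H$ and $W$. The lower block is a constant plus $\eta\gamma[PWP+O(\eta)]$, and the other block lies at least $\gamma/2$ higher. All constants depend only on $w$.

Call a cluster *resonant* if it conserves hole number, is invariant under spin rotations and the tetragonal group $D_4$, and has as its lowest level exactly two multiplets:

- $\mathcal A$, an orbital $E$ doublet with $2S$ holes and spin $S\ge1$;
- $\mathcal B$, an orbital $E$ doublet with $2S+1$ holes and spin $S+\frac12$.

We write $\gamma$ for a lower bound on the gap above this level. The cluster has an outer shell, with hole number $N_f\le10$. This shell contains orbitals $f_1,f_2,f_3$ with the symmetries of $3z^2-r^2$, $x^2-y^2$ and $xy$. The Wigner–Eckart theorem gives

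$$P_{\mathcal B}f^\dagger_{\mu\sigma}P_{\mathcal A}=t_\mu\,\tau_\mu\otimes C_\sigma,\qquad \tau_1=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad\tau_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad\tau_3=\begin{pmatrix}0&1\\1&0\end{pmatrix}.\tag{3}$$

The $C_\sigma$ are the Clebsch–Gordan maps from spin $S$ to spin $S+\frac12$, normalized by $\sum_\sigma C_\sigma C_\sigma^\dagger=1$. On each multiplet $N_f$ acts as a number, and we let $\nu$ be its value on $\mathcal B$ minus its value on $\mathcal A$. As part of the definition we require $\nu\ge\frac12$ and $|t_\mu|\ge t_0$, with $t_0>0$ fixed below.

We first show that the ion alone can be made resonant, with the d shell as its outer shell. Label the d orbitals by $l_z$ and take the tetragonal field

$$x\sum_\sigma\left[3d_{0\sigma}^\dagger d_{0\sigma}-5\left(d_{2\sigma}^\dagger d_{2\sigma}+d_{-2\sigma}^\dagger d_{-2\sigma}\right)+y\left(d_{2\sigma}^\dagger d_{-2\sigma}+\text{h.c.}\right)\right],$$

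with small $x,y>0$. At $y=0$ the first-order energies, in units of $x$, are:

| $\lvert L_z\rvert$ | 3 | 2 | 1 | 0 |
|---|---|---|---|---|
| $^3F$ | −5 | −2 | −1.8 | −2 |
| $^4F$ | −2 | −5 | −5.2 | −5 |

The lowest level of each term is an $E$ doublet. The $y$ term mixes $L_z=3$ with $L_z=-1$, and similarly their partners. In determinants of spin-up holes, the relevant states of $^3F$ and $^4F$ are

$$A_3=|2,1\rangle,\qquad A_{-1}=\sqrt{3/5}\,|1,-2\rangle+\sqrt{2/5}\,|0,-1\rangle,$$

$$B_3=|2,1,0\rangle,\qquad B_{-1}=\sqrt{3/5}\,|1,0,-2\rangle+\sqrt{2/5}\,|2,-1,-2\rangle.$$

The mixing element is $-y\sqrt{3/5}$ in the first pair and $+y\sqrt{3/5}$ in the second. The lowest states are therefore $A_3+\theta A_{-1}$ and $B_{-1}-\theta B_3$, with the same $\theta\ne0$. Since $\langle B_3|d_{0\uparrow}^\dagger|A_3\rangle=1$ and $\langle B_{-1}|d_{0\uparrow}^\dagger|A_{-1}\rangle=-3/5$, the element of $d_{0\uparrow}^\dagger$ between the lowest states is $-8\theta/5$. Hence $t_1\neq0$.

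Next, $d_{2\uparrow}^\dagger A_3=0$, while $d_{-2\uparrow}^\dagger A_3$ has overlap $\sqrt{2/5}$ with the $L_z=1$ state of $^4F$. Hence $t_2$ and $t_3$ are nonzero at $y=0$, and remain so for small $y$.

Fix such a $y$, and then take $x$ small enough that these properties hold for the exact eigenstates. By convexity, the level energy can be chosen so that the two doublets are degenerate and lie below all other states. The ion is then resonant, with $S=1$, $\nu=1$ and some gap $\gamma_0$. We set $t_0=\min(\frac12,|t_1|,|t_2|,|t_3|)$.

We now show that a resonant cluster of spin $S$ can be enlarged to one of spin $S+\frac12$. Add three host orbitals $c_\mu$ with the symmetries of the $f_\mu$, and add to the Hamiltonian the term $\eta\gamma W$, where

$$W=\sum_{\mu\sigma}\left(\frac{f^\dagger_{\mu\sigma}c_{\mu\sigma}}{\sqrt3\,t_\mu}+\text{h.c.}\right)+\epsilon\left(N_c+\frac{N_f}{\nu}\right),\qquad 0<\epsilon<\tfrac15.\tag{4}$$

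This is a spin-independent one-body term. Its norm is at most $w=2\sqrt3/t_0+6$, whatever the value of $S$.

Write $\alpha=(\mu,\sigma)$ and $R_\alpha=P_{\mathcal B}f_\alpha^\dagger P_{\mathcal A}/(\sqrt3\,t_\mu)$, so that $\sum_\alpha R_\alpha R_\alpha^\dagger=P_{\mathcal B}$. Up to a constant,

$$PWP=\epsilon p+Q+Q^\dagger,\qquad Q=\sum_\alpha c_\alpha^\dagger R_\alpha^\dagger,\qquad p=N_c+P_{\mathcal B}.$$

The conserved integer $p$ counts holes in excess of $2S$. The operator $Q$ takes $\mathcal B$ with $p-1$ holes in the new shell to $\mathcal A$ with $p$ holes there. The nonzero eigenvalues of $Q+Q^\dagger$ are therefore $\pm\sqrt\lambda$, where $\lambda$ runs over the nonzero eigenvalues of $Q^\dagger Q$. On $\mathcal B$,

$$Q^\dagger Q=1-\sum_{\alpha\beta}R_\alpha R_\beta^\dagger\,c_\beta^\dagger c_\alpha.\tag{5}$$

With one hole in the new shell, the sum in (5) is the product $K_{\rm orb}\otimes K_{\rm spin}$, where

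$$K_{\rm orb}=\frac13\sum_{\mu\mu'}\tau_\mu\tau_{\mu'}\otimes|\mu'\rangle\langle\mu|,\qquad K_{\rm spin}=\sum_{\sigma\sigma'}C_\sigma C_{\sigma'}^\dagger\otimes|\sigma'\rangle\langle\sigma|.$$

To diagonalize $K_{\rm orb}$, write a vector as $\sum_\mu\tau_\mu\phi_\mu\otimes|\mu\rangle$ and put $u=(1,-1,-1)$. We have $\tau_\mu\tau_{\mu'}\tau_\mu=(2\delta_{\mu\mu'}-u_\mu u_{\mu'})\tau_{\mu'}$, so $K_{\rm orb}$ acts on the $\phi_\mu$ as the matrix $(2-uu^{\mathsf T})/3$. Its eigenvalue is $-\frac13$ on the vectors $\phi_\mu=u_\mu\phi/\sqrt3$, which form an $E$ doublet. It is $\frac23$ on their orthogonal complement.

The operator $K_{\rm spin}$ is rotationally invariant. Acting on the state of highest weight shows that it equals 1 for total spin $S+1$. Its trace is $2S+2$, so it equals $-1/(2S+1)$ for total spin $S$.

For $p=2$ the largest $\lambda$ is therefore $4/3$. It belongs to a single multiplet $\mathcal C$, an $E$ doublet of spin $S+1$. Every other eigenvalue is at most $1+2/[3(2S+1)]\le11/9$. For general $p\ge1$, the sum in (5) consists of one copy of the one-hole operator for each of the $p-1$ holes. Hence $\lambda\le1+(p-1)/3$.

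At $\epsilon=\epsilon_0=2/\sqrt3-1\approx0.1547$, the spectrum of $PWP$ is as follows:

| $p$ | Lowest level | Next level |
|---|---|---|
| 0 | $0$ | none |
| 1 | $\epsilon_0-1\approx-0.8453$ | $\epsilon_0$ |
| 2 | $2\epsilon_0-\sqrt{4/3}=\epsilon_0-1$ | $\ge2\epsilon_0-\sqrt{11/9}>-0.797$ |
| $\ge3$ | $\ge3\epsilon_0-\sqrt{5/3}>-0.827$ | |

The last row holds because $p\epsilon_0-\sqrt{1+(p-1)/3}$ is convex in $p$ and takes the same value at $p=1$ and $p=2$. The lowest level thus consists of two multiplets, with a gap above 0.018:

$$\mathcal A'=\left\{\frac{(1-Q)\psi}{\sqrt2}:\psi\in\mathcal B\right\},\qquad\mathcal B'=\left\{\frac{(1-\frac{\sqrt3}{2}Q)\chi}{\sqrt2}:\chi\in\mathcal C\right\}.$$

In $\psi$ the new shell is empty. These multiplets are $E$ doublets with $2S+1$ and $2S+2$ holes, and with spins $S+\frac12$ and $S+1$. The values of $N_c$ on them are $\frac12$ and $\frac32$, so $\nu'=1$.

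Since $Q$ commutes with $c_\alpha^\dagger$ and $Q^\dagger Q\chi=\frac43\chi$, the element of $c_\alpha^\dagger$ between the two states displayed is $\frac12(1+2/\sqrt3)\langle\chi|c_\alpha^\dagger|\psi\rangle$. The form of the $-\frac13$ eigenvectors then gives Eq. (3) for the new shell, with

$$|t_\mu'|=\frac{1+2/\sqrt3}{2\sqrt3}\approx0.622.$$

It remains to pass from $PWP$ to the exact Hamiltonian. By (P), the lowest eigenspaces for $p=1$ and $p=2$ are within $O(\eta)$ of $\mathcal A'$ and $\mathcal B'$. They carry the same irreducible representations, so neither is split. Their energy difference is $\eta\gamma[\epsilon-\epsilon_0+O(\eta)]$ and is continuous in $\epsilon$. It therefore vanishes at some $\epsilon=\epsilon_0+O(\eta)$, and we choose this value. For small $\eta$ we then have

$$\epsilon\ge0.15,\qquad|t'_\mu|\ge\tfrac12,\qquad\nu'\ge\tfrac12,$$

and the gap is at least $\gamma'=\eta\gamma/100$. The enlarged cluster is exactly resonant, with the $c_\mu$ as its outer shell. No constant depends on $S$, so the same $\eta$ serves at every step.

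Perform $J=n-3$ steps, and put $\gamma_j=\gamma_0(\eta/100)^j$ and $s_j=\eta\gamma_{j-1}$. The host consists of three open chains of length $J$, each attached to one d orbital. Its hopping amplitudes can be made real by changing the phases of the orbitals. Only the first step affects $V$ and the level energy of the ion.

Site $j$ of a chain has energy at least $0.15s_j$, and its hopping to site $j-1$ is at most $s_j/t_0$ in magnitude. For $\eta\le t_0^2/4$, $j\ge2$ and any amplitudes $z_j$,

$$\frac{2s_j}{t_0}|z_{j-1}z_j|\le\frac{s_j}{20}|z_j|^2+\frac{s_{j-1}}{20}|z_{j-1}|^2.$$

Hence $h\ge s_J/20$.

Finally, lower the level of the last shell by $\eta\gamma_J$. This leaves $h\ge s_J/25$. By (P) it makes $\mathcal B$ the only ground multiplet, with a gap of at least $\Delta=\eta\gamma_J/4$. This multiplet has $n$ holes and spin $n/2$, which proves the ground-state part of Theorem 1.

For the thermal part, note that all the terms added to the ion have total norm at most $2w\eta\gamma_0$. The ground state therefore has weight at most $4w\eta$ outside the lowest level of the ion, and $\langle N_d\rangle\ge1$ for small $\eta$. In the states with $S_z=n/2$ every hole has spin up. By the Wigner–Eckart theorem, $N_{d\uparrow}-N_{d\downarrow}$ thus acts within the ground multiplet as $2\langle N_d\rangle S_z/n$.

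Apply the field $-b(N_{d\uparrow}-N_{d\downarrow})$, with $b=\xi\Delta/n$ and $\xi$ a small constant. By (P), the doublet with $S_z=n/2$ then lies at least $b/n$ below all other states. There are fewer than $2^{6n}$ states, and each has $|N_\uparrow-N_\downarrow|<3n$. For $T\le b/(10n^2)$ it follows that

$$m\ge n-4n\,2^{6n}e^{-10n}>n-0.01.$$

The quantities $s_J/25$, $\Delta$ and $b/(10n^2)$ all exceed $E_0\kappa^n$ for suitable constants. This completes the proof of Theorem 1.

We turn to Theorem 2. Let $\mathbf G_\sigma(i\omega)$ be the exact Matsubara Green's matrix over all orbitals of spin $\sigma$. Its Lehmann representation is $\int\rho_\sigma(dE)/(i\omega-E)$, where $\rho_\sigma$ is a positive matrix measure whose total mass is the identity. For real $E$, the number $1/(i\omega-E)$ lies on the circle with center $-i/2\omega$ and radius $1/2|\omega|$. Hence $\|\mathbf G_\sigma+i/2\omega\|\le1/2|\omega|$, and the difference $\delta\mathbf G=\mathbf G_\uparrow-\mathbf G_\downarrow$ has norm at most $1/|\omega|$.

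Let $g=(i\omega-h)^{-1}$, and let $\delta G$ be the $k\times k$ block of $\delta\mathbf G$ on the correlated orbitals. The equations of motion of the host operators give

$$\delta\mathbf G=\begin{pmatrix}1\\ gv^\dagger\end{pmatrix}\delta G\,\begin{pmatrix}1& vg\end{pmatrix},$$

because the free host term cancels between the two spins. So $\delta\mathbf G$ has rank at most $k$.

Since $\|gv^\dagger\|\le V/|\omega|$, the host component of any unit vector in the range of $\delta\mathbf G$ has norm at most $V/\sqrt{V^2+\omega^2}$. The same holds for the range of its adjoint. The host block $D$ of $\delta\mathbf G$ therefore satisfies

$$|\mathrm{Tr}\,D|\le kF(|\omega|),\qquad F(\omega)=\frac{V^2}{\omega(\omega^2+V^2)}.$$

The host moment is $T\sum_\omega\mathrm{Tr}\,D$, summed over the odd multiples of $\pi T$. The two frequencies $\pm\pi T$ contribute at most $2k/\pi$. Since $F$ is convex, the remaining frequencies contribute at most

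$$\frac k\pi\int_{2\pi T}^\infty F(\omega)\,d\omega=\frac k{2\pi}\ln\left(1+\frac{V^2}{(2\pi T)^2}\right).$$

The correlated orbitals themselves contribute at most $k$. Adding the three parts proves (2).

Two common approximations cannot produce the moments of Theorem 1. In static collinear mean-field theory of (1), the one-body Hamiltonians of the two spins differ by a matrix of rank at most five. Their level counts below any energy then differ by at most five, so $|m|\le5$.

The same ceiling holds in the exact ground state of our chain hosts if only density–density interactions are kept. The hole number of each spin in each chain, including its d orbital, is then conserved. Following Lieb and Mattis [*14*], order these holes along the chain, which removes all fermion signs. Only the first hole can reach the ion, and each further hole costs at least the lowest eigenvalue of $h$. A ground state thus has at most one hole per orbital type and spin.

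The effect therefore needs Coulomb terms that move holes between orbitals. They make all three $t_\mu$ nonzero, and this allows the negative eigenvalue of $K_{\rm orb}$. The return of an orbital doublet at every stage is the counterpart of overscreening in the Kondo problem, due to Nozières and Blandin [*15*]. A doublet coupled to three channels also underlies the topological Kondo effect of Béri and Cooper [*16*]. Here the structure arises from the d$^7$ and d$^8$ multiplets, and each stage adds a parallel spin.

Equation (2) also holds per dopant in an ordered crystal. One takes $H_d$ to cover all the dopants, with any interactions and symmetry-breaking field among them. For an illustrative $V=3$ eV, it allows at most 13 $\mu_B$/Co at 300 K. For the twelve 4f and 5d orbitals of Gd, it allows at most 50 $\mu_B$/Gd even at 2 K. The moments of Ref. [*6*] thus cannot be equilibrium spin polarization induced by Gd in a non-interacting host.

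These results have clear limits. The hosts of Theorem 1 are finely tuned, and the constant $\kappa$ supplied by the proof is very small. Spin-orbit coupling, which that theorem omits, would split the orbital doublets of a real Co ion. We obtain no Curie temperature and no new material. The room-temperature value of 7 $\mu_B$/Co in SnO$_2$ is neither explained by Theorem 1 nor excluded by Theorem 2.

In conclusion, a single Co ion in the Anderson model can bind an arbitrarily large spin in a host with no magnetism of its own. The mean-field ceiling of 5 $\mu_B$ fails because each polarized shell passes the orbital degeneracy on to the next. The true ceiling grows as $\ln(1/T)$, and a d shell with the ordinary Coulomb interaction attains this growth up to a constant factor.
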